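# Joins of irregular Sasaki–Einstein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyer and Galicki proved that the join of two quasi-regular Sasaki–Einstein orbifolds is Sasaki–Einstein. We remove the quasi-regularity hypothesis. Every simply connected Sasaki–Einstein orbifold has an open cone of Reeb fields, depending on that orbifold alone, such that every join formed from these cones is Sasaki–Einstein. This follows from a necessary and sufficient condition for a join to be Sasaki–Einstein. A 7-dimensional example shows that the cones cannot be replaced by the full Reeb cones. We also disprove the Mabuchi–Nakagawa conjecture for smooth Fano manifolds.

## 1. Introduction

### Links and joins

A *Fano link* is a compact Sasaki orbifold $M$ of dimension $2n+1\ge3$, with $\pi_1^{\rm orb}=1$, whose cone has a nowhere vanishing holomorphic volume form $\Omega$ of positive degree. Every compact simply connected Sasaki–Einstein orbifold is one.

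Fix a maximal compact torus $T$ of automorphisms of the cone containing the Reeb flow. Let $r$ be its rank, $N\subset\mathfrak t$ its lattice, $\mathfrak t^+$ the Reeb cone, and $\kappa\in\mathfrak t^*$ the weight of $\Omega$. We say that $M$ *is Einstein* if its cone has a Ricci-flat Kähler cone metric with Reeb field in $\mathfrak t^+$. All metrics are smooth in the orbifold sense.

A *marking* is a primitive vector $\chi\in N\cap\mathfrak t^+$. The quotient $Z_\chi=M/S^1_\chi$ is a Fano orbifold of index $\kappa(\chi)$. Its *order* $\Upsilon$ is the least common multiple of the orders of its local groups.

Given two marked links, let $l_1,l_2$ be their indices divided by the greatest common divisor of the two. Their *join* is
$$(M_1,\chi_1)\star(M_2,\chi_2)=(M_1\times M_2)/S^1,$$
where the circle is generated by $(l_2\chi_1,-l_1\chi_2)$. It is a marked Fano link with quotient $Z_{\chi_1}\times Z_{\chi_2}$. The operation is associative and commutative [BG, BGO].

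### Previous results

Theorem A of [BG] says that the join is Einstein when each $\chi_i$ is proportional to the Reeb field of a Sasaki–Einstein metric. This forces both factors to be quasi-regular, and the resulting metric is a transverse product. Irregular Sasaki structures are transversally irreducible [HS], and this has been taken to rule out an irregular join [BT1].

One can still mark an irregular Sasaki–Einstein manifold, but $Z_\chi$ is then not Kähler–Einstein. The main existence results for joins with non-Einstein markings cover these cases:

- All factors are toric [FOW].
- One quotient is Kähler–Einstein and the other factor is a weighted $S^3$ [GMSW, MN, BT1], or more generally toric [AJL].
- One quotient carries a Kähler–Ricci soliton and the other is Kähler–Einstein of sufficiently large dimension [ALL]. See [ALP] for an analogue for constant scalar curvature.

Joins can destroy constant scalar curvature [BT2], but the examples there involve curves of higher genus.

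Mabuchi and Nakagawa [MN] conjectured that if a Fano manifold has a Kähler–Ricci soliton, then its canonical circle bundle is Einstein. This fails for orbifolds [HHS]. For manifolds it is stated as a conjecture in [ALL].

### New results

**Theorem A.** *Every compact simply connected Sasaki–Einstein orbifold $M$, quasi-regular or not, has an open cone $U(M)\subset\mathfrak t^+$ containing its Reeb field, with the following property. For any such orbifolds $M_1,\dots,M_k$ and any markings $\chi_i\in U(M_i)$, the join*
$$(M_1,\chi_1)\star\dots\star(M_k,\chi_k)$$
*is a simply connected Sasaki–Einstein orbifold of dimension $2\sum n_i+1$. Its Betti numbers do not depend on the markings.*

*For $k=2$, these joins are indexed by the primitive points of a nonempty open cone in a lattice of rank $r_1+r_2-1$. If $M_1,M_2$ are manifolds, the join is smooth if and only if $\gcd(\Upsilon_1l_2,\Upsilon_2l_1)=1$.*

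The cone $U(M)$ does not depend on the other factors, their number, or their dimensions. The join of [BG] is the case where each $\chi_i$ lies on the Einstein ray. We do not extend the non-Sasakian Einstein metrics of [BG] to irregular factors.

The next theorem decides all joins, with no Einstein hypothesis on the factors. Let $Z_i=Z_{\chi_i}$ have moment polytope $P_i$ and Duistermaat–Heckman measure $\nu_i$, and put $n=\sum n_i$. Up to scale there is a unique positive affine function $\ell$ on $\prod P_i$ such that $\ell^{-n-2}\prod\nu_i$ has barycentre $0$.

**Theorem B.** *A join of marked Fano links is Einstein if and only if each $Z_i$ carries a $g_i$-soliton, where*
$$g_i(x_i)=\int \ell(x_1,\dots,x_k)^{-n-2}\prod_{j\ne i}d\nu_j(x_j).$$

Many of the joins in Theorem A are smooth.

**Corollary C.** *Let $M,M'$ be compact simply connected Sasaki–Einstein manifolds.*

1. *If $\dim M\ge5$, the smooth Sasaki–Einstein joins of $M$ with $S^3$ have infinitely many homotopy types.*
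2. *Suppose that some pair of markings of $M,M'$ has a smooth join. Suppose also that no point of $M'$ has isotropy algebra $\ker\kappa'$, as holds when $M'$ is toric. Then infinitely many pairs of markings have a smooth Sasaki–Einstein join.*

**Theorem D.**

1. *There are Sasaki–Einstein structures on $S^5$ and $S^3$, and markings, whose join is a smooth 7-manifold that is not Einstein. So in general $U(M)$ cannot be replaced by $\mathfrak t^+$.*
2. *For every integer $q\ge66$, there is a smooth Fano manifold of dimension $55q+4$ that has a Kähler–Ricci soliton and whose canonical circle bundle is not Einstein. So the Mabuchi–Nakagawa conjecture is false.*

The proofs rest on two steps. Section 3 extends Zhuang's product theorem [Zh] to weights that need not be products. Section 4 controls the weights $g_i$ using only their monotonicity, which is what makes $U(M)$ independent of the other factors.

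## 2. Weighted stability

### 2.1. Definitions

Regard an $n$-dimensional Fano orbifold $Z$ as a klt pair $(Z,\Delta)$. Write $A$ for its log discrepancy and put $L=-(K_Z+\Delta)$. Fix a maximal algebraic torus $\mathbb T$ of automorphisms.

For sufficiently divisible $m$, the canonical linearization gives a weight decomposition $H^0(mL)=\bigoplus_\alpha R_{m,\alpha}$. Let $P$ be the moment polytope and $\nu$ the Duistermaat–Heckman probability measure.

A *weight* is a smooth function $g>0$ on $P$. It is *balanced* if $\int xg\,d\nu=0$. A *$g$-soliton* is an invariant Kähler form $\omega$, with canonical moment map $\mu$, such that
$$\operatorname{Ric}\omega-\omega=i\partial\bar\partial\log g(\mu).$$
Kähler–Ricci solitons are the case where $\log g$ is affine.

A *$g$-basis divisor of level $m$* is a divisor
$$D=\frac{\sum_\alpha g(\alpha/m)\sum_j\{s_{\alpha,j}=0\}}{m\sum_\alpha g(\alpha/m)\dim R_{m,\alpha}},$$
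where $(s_{\alpha,j})_j$ is a basis of $R_{m,\alpha}$. For an invariant valuation $v$ with $A(v)<\infty$, let $S_{g,m}(v)=\max_Dv(D)$. Bases compatible with the filtration by $v$ attain this maximum. Put
$$S_g(v)=\lim_m S_{g,m}(v),\qquad \beta_g(v)=A(v)-S_g(v).$$

Two invariant valuations are *twists* of each other if they agree on $K=\mathbb C(Z)^{\mathbb T}$. An invariant valuation is *toric* if it is trivial on $K$. Call $g$ *stable* if it is balanced and $\beta_g(v)>0$ for every non-toric invariant divisorial valuation $v$.

### 2.2. Quoted results

**(Q1)** ([BJ, §2], [HL, §5], [BLXZ, §4].) An Okounkov body of $L$ adapted to $\mathbb T$ projects onto $P$, and normalized Lebesgue measure pushes forward to $\nu$. If $G_v\ge0$ is the concave transform of $v$, then $S_g(v)=\int G_vg\big/\int g$. Moreover,
$$S_{g,m}(v)\le(1+\varepsilon_m)S_g(v),$$
where $\varepsilon_m\to0$ is independent of $v$.

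**(Q2)** ([HL], [BLXZ]; see [Li, §1] and [W] for general weights.) The following are equivalent:

- (a) $Z$ has a $g$-soliton.
- (b) $g$ is stable.
- (c) $g$ is balanced, and there is $\delta>1$ such that every invariant divisorial valuation has a twist $v$ with $A(v)\ge\delta S_g(v)$.

These references produce finite-energy solitons. The appendix checks that such solitons are orbifold-smooth.

**(Q3)** ([HL, Theorem 1.7 and §5.6].) Let $\mathbb G\subset\operatorname{Aut}Z$ be connected and reductive, with central torus $\mathbb T_0$. Let $g$ be balanced and depend only on the $\mathbb T_0$-moment coordinates. Suppose there is $\delta>1$ such that every $\mathbb G$-invariant divisorial valuation has a $\mathbb T_0$-twist with $A\ge\delta S_g$. Then $Z$ has a $g$-soliton.

**(Q4)** ([MSY], [AJL], [Li, §2].) There is a unique positive affine function $\ell=1+\langle b,x\rangle$ on $P$ for which $\ell^{-n-2}$ is balanced. It minimizes the strictly convex proper function $b\mapsto\int\ell^{-n-1}d\nu$. A marked Fano link is Einstein if and only if its quotient has an $\ell^{-n-2}$-soliton. In that case $\ell$ is, up to scale, the Hamiltonian of the Einstein Reeb field.

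### 2.3. Changing the marking

Let $Y=\operatorname{Spec}\bigoplus_\lambda R_\lambda$ be the affine cone of a Fano link, and let $\mathcal C\subset\mathfrak t^*$ be its weight cone. For $\chi\in\mathfrak t^+$ put
$$P_\chi=\{\lambda\in\mathcal C:\lambda(\chi)=\kappa(\chi)\}.$$
For a marking $\chi$, the map $f\mapsto f\Omega^{-m}$ identifies $\bigoplus_{\lambda\in mP_\chi}R_\lambda$ with $H^0(Z_\chi,mL)$. So the moment polytope of $Z_\chi$ is $P_\chi-\kappa$.

We regard a weight as a function on $P_\chi$, and extend it to $\mathcal C\setminus0$ with homogeneity $-n-2$. It then defines a weight for every marking. If $\xi$ is an Einstein Reeb field, the weight in (Q4) becomes $\lambda(\xi)^{-n-2}$.

**Lemma 1.** *Being balanced and being stable do not depend on the marking. If $g$ is balanced and $v$ is a twist of an invariant divisorial valuation, then $\beta_g(v)$ depends only on $v|_K$, and vanishes when $v$ is toric.*

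*Proof.* The field $K=\mathbb C(Y)^{T_{\mathbb C}}$ is the same for every marking. Write $\mathbb C(Y)=K(t_1,\dots,t_r)$, where $t^\lambda$ has weight $\lambda$. Then
$$\Omega=t^\kappa\,\theta\wedge d\log t_1\wedge\dots\wedge d\log t_r$$
for a rational top-degree form $\theta$ on $K$.

Fix a flag valuation $\mathfrak v:K^*\to\mathbb Z^{n+1-r}$. Let $\Sigma\subset\mathbb R^{n+1}$ be the closed convex cone spanned by the points $(\lambda,\mathfrak v(f))$ with $0\neq ft^\lambda\in R_\lambda$. For a marking $\chi$, its slice $\Sigma_\chi$ over $P_\chi$ is an adapted Okounkov body of $Z_\chi$.

Evaluating $v$ on sections lifts it to an invariant valuation on $Y$. The lift has the same log discrepancy, since the punctured cone is a $\mathbb C^*$-bundle in orbifold charts. It has the form $ft^\lambda\mapsto u(f)+\lambda(\zeta)$, where $u=v|_K$ and $\zeta\in\mathfrak t$. Hence
$$A(v)=a(u)+\kappa(\zeta),\qquad G_v=G_u+\lambda(\zeta).$$
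Here $a(c\operatorname{ord}_E)=c(1+\operatorname{ord}_E\theta)$. The hypograph of $G_u$ is the closed convex cone spanned by the points $(\lambda,\mathfrak v(f),s)$ with $s\le u(f)$. Thus $G_u$ is homogeneous of degree one. Both $a(u)$ and $G_u$ are independent of $\chi$, and both vanish if $u$ is trivial.

Write Lebesgue measure on $\Sigma$ in polar form as $s^n\,ds\,d\sigma_\chi$. If $\phi$ is homogeneous of degree $-n-1$, then
$$[\phi]:=\int_{\Sigma_\chi}\phi\,d\sigma_\chi \tag{1}$$
is independent of $\chi\in\mathfrak t^+$.

The weight $g$ is balanced exactly when $[\lambda g]=V\kappa$ for some $V$. Evaluating this identity on $\chi$ gives $V=\int_{\Sigma_\chi}g\,d\sigma_\chi$ for every $\chi$. Therefore
$$\beta_g(v)=a(u)-[G_ug]/V,$$
which proves all the claims. ∎

In particular, a stable weight has $\beta_g\ge0$ on every invariant divisorial valuation.

## 3. The product theorem

Let $Z=Z_1\times Z_2$, where the $Z_i$ are quotients of marked Fano links. Since $\operatorname{Aut}^0Z=\operatorname{Aut}^0Z_1\times\operatorname{Aut}^0Z_2$, the torus $\mathbb T_1\times\mathbb T_2$ is maximal. We have $P=P_1\times P_2$ and $\nu=\nu_1\otimes\nu_2$.

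**Theorem 2.** *A weight $g$ on $P_1\times P_2$ is stable if and only if both marginals $g_1=\int g\,d\nu_2$ and $g_2=\int g\,d\nu_1$ are stable.*

For $g=1$ this is Zhuang's theorem. We use his method of restricting basis divisors to fibres, including the following observation [Zh].

**Lemma 3.** *Let $V$ be a $k$-dimensional space of sections of a line bundle on an irreducible variety $B$, and let $W$ be a finite-dimensional vector space. Every basis of $V\otimes W$ splits into $k$ subsets, each of which evaluates to a basis of $W$ at a general point of $B$.*

*Proof.* Choose points $x_1,\dots,x_k$ at which evaluation gives an isomorphism $V\otimes W\cong W^k$. Apply Laplace expansion along the $k$ blocks to the nonzero determinant of the basis. Some term is nonzero, so there is a partition whose $j$th part evaluates to a basis at $x_j$. Each of these $k$ conditions is open. ∎

*Proof of Theorem 2.* Clearly $g$ is balanced if and only if both marginals are. Define the discrete marginal
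$$g_{2,m}(x_2)=\frac1{h^0(mL_1)}\sum_\alpha\dim R^1_{m,\alpha}\;g(\alpha/m,x_2),$$
and define $g_{1,m}$ symmetrically. Then $g_{i,m}\to g_i$ uniformly.

For an invariant prime divisor $E$ over $Z_1$, the filtration of $R^1_{m,\alpha}\otimes R^2_{m,\gamma}$ by $E\times Z_2$ comes from the first factor. Hence
$$A(E\times Z_2)=A(E),\qquad S_{g,m}(E\times Z_2)=S_{g_{1,m},m}(E)\longrightarrow S_{g_1}(E). \tag{2}$$
If $E$ is non-toric, so is $E\times Z_2$. This and the symmetric statement prove necessity.

Now suppose that $g_1,g_2$ are stable. By (Q1) and uniform convergence, there are $\varepsilon_m\to0$ such that
$$v'(D')\le(1+\varepsilon_m)S_{g_2}(v')\le(1+\varepsilon_m)A(v'). \tag{3}$$
This holds for every invariant divisorial valuation $v'$ on $Z_2$ and every convex combination $D'$ of $g_{2,m}$-basis divisors of level $m$.

Let $v$ be a non-toric invariant divisorial valuation on $Z$. The restriction of a divisorial valuation to a subfield is divisorial or trivial. Choose eigenfunctions generating $\mathbb C(Z_i)$ freely over $K_i$. By Lemma 1, we may replace $v$ by the twist that takes the value $0$ on these eigenfunctions. This twist is the Gauss extension of $v|_K$, so it is divisorial. Its restriction $v_1$ to $\mathbb C(Z_1)$ is either non-toric or trivial.

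**Case 1: $v_1=c\operatorname{ord}_E$ is non-toric.** Realize $E$ on a smooth model $Z_1'\to Z_1$. Put $F=E\times Z_2$ and let $\pi:Z_1'\times Z_2\to Z$ be the induced map.

Any two filtrations of a vector space have a common compatible basis. So we can choose a $g$-basis divisor $D_m$ compatible with both $v$ and $F$. Write
$$\pi^*D_m=a_mF+\Gamma,\qquad F\not\subset\operatorname{Supp}\Gamma.$$
Then $v(D_m)=S_{g,m}(v)$, and $a_m\to S_{g_1}(E)$ by (2).

In $R^1_{m,\alpha}\otimes R^2_{m,\gamma}$, the basis vectors of order exactly $j$ along $F$ induce a basis of
$$\operatorname{gr}^j_ER^1_{m,\alpha}\otimes R^2_{m,\gamma}.$$
The first factor is a space of sections of a line bundle on $E$. Apply Lemma 3 for each $j$. At a general point $x\in E$, the block $(\alpha,\gamma)$ then contributes exactly $\dim R^1_{m,\alpha}$ bases of $R^2_{m,\gamma}$, each with weight $g(\alpha/m,\gamma/m)$. Therefore $\Gamma_x=\Gamma|_{\{x\}\times Z_2}$ is a convex combination of $g_{2,m}$-basis divisors.

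An invariant pair has an equivariant log resolution, so log canonicity can be tested on invariant divisors. By (3), the pair $(Z_2,\Delta_2+\Gamma_x/(1+\varepsilon_m))$ is log canonical.

Cut out $x$ by $E$ and $n_1-1$ further coordinate hypersurfaces. Repeated inversion of adjunction [Ka] shows that
$$\Big(Z_1'\times Z_2,\ F+Z_1'\times\Delta_2+\frac{\Gamma}{1+\varepsilon_m}\Big)$$
is log canonical near $\{x\}\times Z_2$. Since $Z_2$ is proper, the pair is log canonical over the generic point of $E$. The centre of $v$ dominates $E$, and $v(F)=c$. Hence
$$A(v)=cA(E)+A_{(Z_1'\times Z_2,\,F+Z_1'\times\Delta_2)}(v)\ge cA(E)+\frac{S_{g,m}(v)-ca_m}{1+\varepsilon_m}.$$
Letting $m\to\infty$ gives $\beta_g(v)\ge\beta_{g_1}(v_1)>0$.

**Case 2: $v_1$ is trivial.** Write $v=c\operatorname{ord}_F$ on a smooth equivariant model $\widetilde Z\to Z$. Then $F$ dominates $Z_1$. Choose $g$-basis divisors $D_m$ compatible with $v$, and choose $f\in K$ with $v(f)\neq0$.

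For general $x\in Z_1$, the fibre $\widetilde Z_x$ is a smooth $\mathbb T_2$-equivariant model of $Z_2$, and $F_x$ is a nonempty reduced divisor. Let $F'$ be a component of $F_x$, and put $v'=c\operatorname{ord}_{F'}$. This valuation is invariant because $\mathbb T_2$ is connected.

For any fixed divisor on $\widetilde Z$ and general $x$, its coefficient along $F$ equals the coefficient of its restriction along $F'$. So for very general $x$,
$$A(v')=A(v),\qquad v'(f|_{\{x\}\times Z_2})=v(f),\qquad v'(D_m|_{\{x\}\times Z_2})=S_{g,m}(v)\ \text{ for all }m.$$
The second equality shows that $v'$ is non-toric.

By Lemma 3 with $B=Z_1$, each $D_m|_{\{x\}\times Z_2}$ is a convex combination of $g_{2,m}$-basis divisors. Now (3) gives $S_g(v)\le S_{g_2}(v')$. Hence $\beta_g(v)\ge\beta_{g_2}(v')>0$. ∎

*Proof of Theorem B.* By (Q4) and (Q2), the join is Einstein if and only if $\ell^{-n-2}$ is stable on $\prod Z_i$. By Theorem 2 and induction on $k$, this holds if and only if every $g_i$ is stable. Apply (Q2) to each factor. ∎

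## 4. Proof of Theorem A

Call a weight on $P_\chi$ *monotone* if it is a non-increasing function of a single affine function. Call a marking $\chi$ *admissible* if every balanced monotone weight on $P_\chi$ is stable.

**Proposition 4.** *If $M$ is Einstein with Reeb field $\xi$, there is an open cone $U(M)\ni\xi$ in which every marking is admissible.*

*Proof.* If $r=1$, the polytope is a point and the claim is (Q2) and (Q4). Assume $r\ge2$. Rescale all Reeb fields so that $\kappa=1$ on them, and put $g_\chi=\lambda(\chi)^{-n-2}$. Fix one marking $\chi_0$. For a weight $g$, let $\hat g$ be the probability density on $\Sigma_{\chi_0}$ proportional to $g$.

**Step 1: balanced weights that are $L^1$-close to $g_\xi$ are stable.** This is an $L^1$ form of the openness theorem of [ALL].

By (Q4) and (Q2), there is $\delta>1$ such that every non-toric invariant divisorial valuation on $Z_{\chi_0}$ has a twist $v$ with $A(v)\ge\delta S_{g_\xi}(v)$. A nonnegative concave function on an $n$-dimensional convex body is at most $n+1$ times its mean. So $\sup G_v\le CS_{g_\xi}(v)$, with $C$ independent of $v$.

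Choose $\epsilon>0$ with $1+C\epsilon<\delta$. If $\|\hat g-\hat g_\xi\|_{L^1}<\epsilon$, then
$$S_g(v)\le(1+C\epsilon)S_{g_\xi}(v)\le\frac{1+C\epsilon}{\delta}A(v)<A(v).$$
If $g$ is also balanced, Lemma 1 shows that it is stable for every marking.

**Step 2: balanced monotone weights are nearly constant.** Let $\chi$ range over a compact neighbourhood of $\xi$, and let $\mathbb E$ denote the mean on $\Sigma_\chi$. The weight $g_\xi$ is balanced and constant on $P_\xi$. Therefore
$$\eta(\chi):=|\mathbb E\lambda-\kappa|\longrightarrow0\quad\text{as }\chi\to\xi.$$

Let $g$ be balanced and monotone on $P_\chi$, normalized by $\mathbb Eg=1$. Since $\mathfrak t=\mathbb R\chi\oplus\ker\kappa$, it is a non-increasing function of $y=\lambda(b)$ for some unit vector $b\in\ker\kappa$. We have $\mathbb E(yg)=0$ and $|\mathbb Ey|\le\eta$.

Let $(y',g')$ be an independent copy of $(y,g)$. Monotonicity gives
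$$\mathbb E\big(|y-y'|\,|g-g'|\big)=-\mathbb E\big((y-y')(g-g')\big)=2\,\mathbb Ey\le2\eta .$$

The convex bodies $\Sigma_\chi$ have bounded diameter and volume bounded below. The gradient of $y$ along them is also bounded below, because $b$ stays away from the line $\mathbb R\chi$. Hence every slab $\{|y-c|<s\}$ has probability at most $C_1s$, uniformly in $\chi$, $b$ and $c$. Splitting according to whether $|y-y'|\ge s$, we get
$$\mathbb E|g-1|\le\mathbb E|g-g'|\le\frac{2\eta}s+\mathbb E\big((g+g')1_{|y-y'|<s}\big)\le\frac{2\eta}s+2C_1s.$$
Optimizing over $s$ gives $\mathbb E|g-1|\le C_2\sqrt\eta$.

**Step 3: comparison on the fixed slice.** By (1),
$$\int_{\Sigma_{\chi_0}}|g-g_\chi|\,d\sigma_{\chi_0}=\int_{\Sigma_\chi}\lambda(\chi_0)\,|g-1|\,d\sigma_\chi\le C_3\sqrt{\eta(\chi)}.$$
Also $g_\chi\to g_\xi$ uniformly on $\Sigma_{\chi_0}$ as $\chi\to\xi$. So for $\chi$ near $\xi$, Step 1 applies to all balanced monotone weights on $P_\chi$ at once. ∎

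*Proof of Theorem A.* Write $\ell=1+\sum_i\langle b_i,x_i\rangle$. The marginal $g_i$ is balanced and is a non-increasing function of $\langle b_i,x_i\rangle$. It is stable by Proposition 4, so the join is Einstein by (Q2) and Theorem B.

The topological statements follow as in [BG]. The homotopy sequence of the circle quotient gives simple connectivity. The Gysin sequence and hard Lefschetz give
$$b_j(M)=b_j(Z_\chi)-b_{j-2}(Z_\chi)\qquad(j\le n).$$
So the Betti numbers of a link and of its quotient determine each other. By Künneth, those of the join are independent of the markings.

For $k=2$, the map $(\chi_1,\chi_2)\mapsto(l_2\chi_1,l_1\chi_2)$ identifies pairs of markings with the primitive points in $\mathfrak t_1^+\times\mathfrak t_2^+$ of the lattice
$$\Lambda=\{(\zeta_1,\zeta_2)\in N_1\oplus N_2:\kappa_1(\zeta_1)=\kappa_2(\zeta_2)\}.$$
This lattice has rank $r_1+r_2-1$, and its real span meets $U(M_1)\times U(M_2)$ in a nonempty open cone.

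Finally, suppose the $M_i$ are manifolds and $\chi_i$ has isotropy of order $e_i$ at $p_i\in M_i$. The joining circle has isotropy of order $\gcd(e_1l_2,e_2l_1)$ at $(p_1,p_2)$. This gives the smoothness criterion. ∎

**Remark.** Marginals of monotone weights are monotone. By Theorem 2, admissibly marked links are therefore closed under the join. With $S^1$ as unit, they form a monoid containing that of [BG]. Since $\ell^{-n-2}$ is monotone, a link occurs in this monoid if and only if it is Einstein.

## 5. Proof of Corollary C

**(1)** Fix a marking $\chi\in U(M)$ of index $I$ and order $\Upsilon$. Let $l$ be a large multiple of $2\Upsilon$. Take the point of $\Lambda$ given by
$$\zeta_1=2l\chi,\qquad\zeta_2=(lI+1,\ lI-1).$$
For large $l$, we have $\zeta_2\in U(S^3)$. Both entries of $\zeta_2$ are prime to $2l\Upsilon$, so the circle acts freely. The join $J$ is therefore smooth and Einstein.

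Up to homotopy, $J$ is an $S^3$-bundle over $B=M\times_{S^1}ES^1$. Its Euler class is $(l^2I^2-1)x^2$, where $x$ comes from the generator of $H^2(BS^1;\mathbb Z)$. Rationally, $x$ is a nonzero multiple of the Kähler class of $Z_\chi$. Since $n\ge2$, the class $x^2$ has infinite order.

By the Gysin sequence, the image of $x^2$ in $H^4(J;\mathbb Z)$ has order exactly $l^2I^2-1$. These orders are unbounded, so infinitely many homotopy types occur.

**(2)** The hypothesis on $M'$ forces $r'\ge2$, so $d=\operatorname{rank}\Lambda\ge2$. It suffices to show that the rays of free circles are dense.

There are finitely many isotropy groups $H\times H'$ on $M\times M'$. A vector $\zeta\in\Lambda$ generates a free action exactly when $\exp(2\pi\zeta/p)$ lies in none of them, for every prime $p$. For each isotropy group, choose a nonzero character $\psi$ trivial on $H$, and a character $\psi'\notin\mathbb R\kappa'$ trivial on $H'$. These two characters are independent on $\Lambda$. Failure of freeness at $p$ implies that $p$ divides both $\psi(\zeta)$ and $\psi'(\zeta)$ for one of these pairs.

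Let $\zeta^0$ generate a free action. Let $p_0$ be large and let $Q$ be the product of the primes up to $p_0$. Fix an open ball $\mathcal B\subset\Lambda_{\mathbb R}$. As $\rho\to\infty$, the number of $\zeta\equiv\zeta^0\pmod Q$ in $\rho\mathcal B$ is asymptotic to $c(\rho/Q)^d$. None of them fails at a prime $p\le p_0$.

Discard the $O(\rho^{d-1})$ points where some $\psi$ vanishes. The remaining points can fail only at primes $p_0<p\le C\rho$. Each such failure imposes two independent congruences modulo $p$. So the number of failing points is at most
$$\sum_{p_0<p\le C\rho}C\Big(\frac\rho Q\Big)^{d-2}\Big(\frac{\rho}{Qp}+1\Big)^2\le\frac{2C}{p_0}\Big(\frac\rho Q\Big)^d+O(\rho^{d-1}).$$
The constants $c,C$ do not depend on $p_0$. For large $p_0$ and $\rho$, some $\zeta\in\rho\mathcal B$ therefore acts freely. ∎

## 6. Proof of Theorem D

### 6.1. Einstein factors with a non-Einstein join

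Let $M_1$ be the link of
$$z_1z_2+z_3^{20}+z_4^{39}=0.$$
For coprime $p,q>1$ with $2p>q$ and $2q>p$, the link of $z_1z_2+z_3^p+z_4^q=0$ is a Sasaki–Einstein $S^5$ [CS]. The diagonal 2-torus is maximal, since the cone is factorial and singular, and hence not toric.

The marking $\chi=(779,1,39,20)$ has index $59$ and order $779$. Give $S^3$ its Hopf marking. Then $(l_1,l_2)=(59,2)$ and $\gcd(2\cdot779,59)=1$, so the join is smooth.

By uniqueness and the symmetry of $\mathbb P^1$, the function $\ell$ depends only on the first factor. Thus $g_1$ is proportional to $\lambda(\xi)^{-5}$ on $P_\chi$, where
$$\xi=\big(s,\ 1-s,\ \tfrac1{20},\ \tfrac1{39}\big),\qquad 0<s<1,\qquad\kappa(\xi)=\tfrac{59}{780}.$$

The prime divisor $E=\{z_4=0\}$ has $A(E)=1$. The monomials $z_1^iz_2^jz_3^ez_4^k$ with $0\le e<20$ form a basis compatible with $E$. So $S_{g_1}(E)$ is the $g_1$-mean of $k$ on the slice over $P_\chi$ of the octant $i,j,k\ge0$.

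Put $X=(si,(1-s)j,k/39)$ and
$$c_1=\frac{779}{780s},\qquad c_2=\frac1{780(1-s)},\qquad H(s)=c_1+c_2+1.$$
Then $\lambda(\xi)=X_1+X_2+X_3$ and $\lambda(\chi)=780(c_1X_1+c_2X_2+X_3)$.

By radial integration, the $g_1$-means of linear functions are proportional to their integrals against $\lambda(\chi)e^{-\lambda(\xi)}\,di\,dj\,dk$. For the normalization of this last measure, $X_3$ has mean $1+1/H$ and $\lambda(\xi)$ has mean $4$. Since $g_1$ is balanced, the $g_1$-mean of $\lambda(\xi)$ is $\kappa(\xi)$. Therefore
$$S_{g_1}(E)=39\cdot\frac{59}{780}\cdot\frac{1+1/H(s)}4=\frac{59}{80}\Big(1+\frac1{H(s)}\Big).$$

Balancing also says that $i-j$ has mean zero. So $s$ is the critical point, and hence the minimizer, of the convex function
$$\int\lambda(\chi)e^{-\lambda(\xi)}\,di\,dj\,dk=\text{const}\cdot\frac{H(s)}{s(1-s)}.$$
Comparing with the value at $3/5$ and using $s(1-s)\le1/4$, we get
$$H(s)\le\frac{25}{24}H(3/5)=\frac{25}{24}\Big(\frac83+\frac1{936}\Big)<\frac{14}5.$$
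Hence
$$S_{g_1}(E)>\frac{59}{80}\cdot\frac{19}{14}=\frac{1121}{1120}>A(E).$$
So $g_1$ is not stable, and by Theorem B the join is not Einstein. ∎

### 6.2. The Mabuchi–Nakagawa conjecture

Let $F$ be the blow-up of the quadric
$$\{z_0z_1=y_1^2+\dots+y_5^2\}\subset\mathbb P^6$$
along $\{z_0=z_1=0\}$. It is a Fano fivefold with $-K_F=5H-E_F$, where $H$ is the hyperplane class and $E_F$ the exceptional divisor. Delcroix discovered the K-instability of such blow-ups and the dependence of their stability on the weight [D1, D2].

Let $\mathbb C^*$ act by $(tz_0,t^{-1}z_1,y)$. For $q\ge66$ put
$$d=55q-1>3600,\qquad a=\frac q{d+1}=\frac1{55}.$$
Let $Z\to\mathbb P^d$ be the $F$-bundle associated with $\mathcal O(q)$, and let $E\subset Z$ be the divisor swept out by $E_F$. Then $Z$ is smooth of dimension $d+5=55q+4$.

Let $\mathcal H_l$ be the space of harmonic polynomials of degree $l$ in $y$. The direct image of $-mK_Z$ on $\mathbb P^d$ is
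$$\bigoplus_{i+j+l=5m,\ \ i+j\ge m}z_0^iz_1^j\,\mathcal H_l\otimes\mathcal O\big(m(d+1)+q(i-j)\big).$$
This bundle is ample because $d+1>5q$, so $Z$ is Fano. The decomposition is compatible with $\operatorname{ord}_E$, which equals $4m-l$ on each summand.

Put $x=(i-j)/m$ and $h=l/m$. Since $\dim\mathcal H_l\sim l^3/3$, the sections are asymptotically distributed with density proportional to
$$(1+ax)^dh^3\quad\text{on}\quad |x|\le5,\quad 0\le h\le\rho(x):=4-(|x|-1)_+.$$
For a weight $g(x)$, put $W=(1+ax)^dg$. Let $\mathbb E_W$ be the mean on $[-5,5]$ for the density proportional to $W\rho^4$. The conditional mean of $h$ given $x$ is $\frac45\rho(x)$, and $A(E)=1$. Hence
$$\beta_g(E)=\frac15-\frac45\,\mathbb E_W(|x|-1)_+. \tag{4}$$

Let $\mathbb G$ be the image of $\mathbb C^*\times SO_5\times SL_{d+1}$ in $\operatorname{Aut}Z$. It has rank $d+3$. By Blanchard's lemma, $\operatorname{Aut}^0Z$ acts on $\mathbb P^d$, and $\operatorname{Aut}^0F\subset SO_7$. A torus acting trivially on the base acts faithfully on a fibre. So every torus in $\operatorname{Aut}Z$ has rank at most $d+3$, and $\mathbb G$ contains a maximal one. By Weyl symmetry, $g(x)$ is balanced exactly when $\mathbb E_Wx=0$.

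**$Z$ has a Kähler–Ricci soliton.** Choose $b$ so that $g=e^{-bx}$ is balanced. The function $\rho^4$ is log-concave, and
$$-(\log W)''=\frac d{(55+x)^2}\ge\frac d{3600}>1.$$
A density $e^{-V}$ on an interval with $V''\ge c>0$ has variance at most $1/c$ [BL]. Thus $\mathbb E_Wx^2<1$. Since $(|x|-1)_+\le x^2/4$, formula (4) gives $\beta_g(E)>0$.

We have $\mathbb C(Z)^{\mathbb C^*}=\mathbb C(\mathbb P^4\times\mathbb P^d)$. The only proper nonempty closed $\mathbb G$-invariant subset of $\mathbb P^4\times\mathbb P^d$ is the divisor $\{\sum y_i^2=0\}$. So every invariant divisorial valuation of this field is a multiple of the order along that divisor. The restriction of $\operatorname{ord}_E$ is twice that order.

It follows that every $\mathbb G$-invariant divisorial valuation on $Z$ is a $\mathbb C^*$-twist of $c\operatorname{ord}_E$ for some $c\ge0$. Now (Q3), with $\delta=A(E)/S_g(E)>1$, gives the soliton.

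**The canonical circle bundle is not Einstein.** By uniqueness and Weyl symmetry, the weight in (Q4) is $g=(1+bx)^{-d-7}$, for a new constant $b$ with $|b|<1/5$. Then
$$(\log W)'=\frac{da-(d+7)b-7abx}{(1+ax)(1+bx)}.$$
Since $\rho$ is even and $\mathbb E_Wx=0$, this derivative vanishes at some $x_0\in[-5,5]$. At that point
$$\frac b{1+bx_0}=\frac d{d+7}\cdot\frac a{1+ax_0},$$
so $0<b<a$. It follows that
$$|(\log W)'|\le\frac{7a^2}{(1-5a)^2}\,|x-x_0|=\frac7{2500}\,|x-x_0|.$$
Since $\int_{-5}^5|x-x_0|\,dx\le50$, the oscillation of $\log W$ is at most $0.14$.

For constant $W$, the mean of $(|x|-1)_+$ is
$$\frac{\int_1^5(x-1)(5-x)^4\,dx}{4^4+\int_1^5(5-x)^4\,dx}=\frac8{27}.$$
For our $W$, therefore,
$$\mathbb E_W(|x|-1)_+\ge e^{-0.14}\cdot\frac8{27}>0.86\cdot\frac8{27}>\frac14.$$
By (4), $\beta_g(E)<0$. By (Q2) and (Q4), the universal cover of the canonical circle bundle is not Einstein. Hence neither is the bundle itself. ∎

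We have not tried to minimize the dimension.

## Appendix. Orbifold regularity

We check that the usual regularity argument (compare [HL]) applies to a Fano orbifold. Fix an invariant orbifold Kähler form $\omega\in2\pi c_1(Z)$, and put $f=\log g$. A finite-energy soliton has a bounded potential $\varphi$ satisfying
$$e^{f(\mu_\varphi)}\omega_\varphi^n=e^{h-\varphi}\omega^n,$$
where $h$ is smooth [BW, HL]. By [CGZ] and averaging, $\varphi$ is a decreasing limit of smooth invariant $\omega$-psh functions. For each such function $\phi$, consider
$$e^{f(\mu_\psi)}\omega_\psi^n=e^{h-\phi+c}\omega^n,\qquad\sup\psi=0, \tag{5}$$
where $c$ is fixed by the total mass.

Let $X_\alpha$ be holomorphic generators of the torus, and write $\mu=\mu_\psi$. All moment maps take values in $P$. So $\mu$, $X_\alpha\phi$ and $X_\alpha\psi$ are uniformly bounded, and Yau's $C^0$ estimate bounds $\psi$. Put
$$\mathcal L=\Delta_{\omega_\psi}+\sum_\alpha f_\alpha(\mu)X_\alpha,\quad \tau=\operatorname{tr}_\omega\omega_\psi,\quad\tau'=\operatorname{tr}_{\omega_\psi}\omega,\quad \mathcal E=\sum_\alpha|\bar\partial\mu^\alpha|^2_{\omega_\psi}.$$
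We have $\Delta_\omega\mu^\alpha=X_\alpha\tau+O(\tau)$ and $|\bar\partial\mu|_\omega^2\le\tau\mathcal E$. The Lie derivative of (5) along $X_\alpha$ shows that $\mathcal L\mu^\alpha$ is bounded. Together with the Aubin–Yau inequality, these facts give
$$\mathcal L\log\tau\ge-\frac{\Delta_\omega\phi}\tau-C(\tau'+\mathcal E+1),\qquad \mathcal L\phi\ge\frac{\Delta_\omega\phi}\tau-\tau'-C,$$
$$\mathcal L|\mu|^2\ge2\mathcal E-C,\qquad\mathcal L\psi\le C-\tau'.$$
For a large constant $B$, apply the maximum principle to $\log\tau+\phi+B|\mu|^2-B\psi$ in an orbifold chart. It bounds $\tau$ independently of the approximant $\phi$.

A solution of a complex Monge–Ampère equation with bounded Laplacian and positive Hölder right side is $C^{2,\alpha}$, with estimates [YW]. We can thus solve (5) by the continuity method, replacing $\phi$ by $t\phi$ and $h$ by $th+(1-t)f(\mu_0)$. Openness holds because $\mathcal L$ is a weighted Laplacian on invariant functions.

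As $\phi\downarrow\varphi$, a subsequence of the solutions converges to a potential with bounded Laplacian and the same weighted Monge–Ampère measure as $\varphi$. By uniqueness [BW], it equals $\varphi$ up to a constant. Now [YW] and Schauder theory show that $\varphi$ is smooth in orbifold charts. ∎
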